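\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{assum}{Assumption}
\newenvironment{pf}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\title{\bf A Short Proof of the Covering Theorems of Higher Order Hamiltonian Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of Vitagliano's theorem that the
Euler-Lagrange-Hamilton equations of a higher order field theory cover its
Euler-Lagrange equations, and that so do the Hamilton-de Donder-Weyl equations
of a regular Lagrangian. The equations for the momenta form one identity
between differential operators, whose adjoint is an algebraic system that can
be solved by inspection. No cohomology is used. As a byproduct, we remove the
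hypothesis that the Lagrangian be regular.
\end{abstract}

\section*{Introduction}

In a field theory of order two or more, the Lagrangian does not determine the
momenta, and there is no preferred Legendre map. De Donder \cite{d35} wrote
down Hamilton-like equations for such theories in coordinates. Vitagliano
\cite{v10} made them intrinsic by extending the formalism of Skinner and Rusk
\cite{sr83}. He defined the Euler-Lagrange-Hamilton (ELH) equations on a space
of jets and momenta, and derived from them the Hamilton-de Donder-Weyl (HDW)
equations. His main result, established in Sections 5--8 of \cite{v10}, has
four parts:
\begin{enumerate}
\item[1)] the ELH equations, of finite or infinite order, cover the
Euler-Lagrange (EL) equations, and their solutions are locally the Legendre
forms evaluated on solutions of the EL equations;
\item[2)] up to isomorphism, they are unchanged when a total divergence is
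added to the Lagrangian;
\item[3)] under a standard assumption on the constraints (Assumption
\ref{Ass} below), the formalism descends to a unique Hamiltonian system on a
space of momenta, which defines the HDW equations;
\item[4)] if, in addition, the Lagrangian is regular, the HDW equations cover
the EL equations.
\end{enumerate}

The original proof describes the solutions by means of Vinogradov's acyclicity
theorem for the variational bicomplex \cite{v84} and a version of it along a
section. The covering property in 1) takes a second argument, whose finite
order version is omitted. Part 4) takes a further computation with multipliers
and the Hessian. Campos, de Le\'on, Mart\'in de Diego and Vankerschaver
\cite{c09} found the finite order ELH equations independently. They describe
the indeterminacy of the momenta by functions subject to linear relations, and
study the first tangency condition by a rank computation. The later papers
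\cite{vHJ,vC} quote the covering property from \cite{v10}, and \cite{gv15,km}
reach the finite order formalism by symplectic methods. In the
Batalin-Vilkovisky setting, Grigoriev \cite{g11} relates the corresponding
first order action to the original one by eliminating generalized auxiliary
fields.

Here we prove 1)--4) from the Leibniz rule and the chain rule. The main
observation is that the ELH equations for the momenta read
$\partial_i\circ P^i=\Lambda$, where the momenta are the coefficients of the
operators $P^i$ and $\Lambda$ is the linearized Lagrangian. Taking adjoints
moves $\partial_i$ to the right, where it differentiates nothing. The constant
term of the adjoint identity is the EL equation. Each of the other terms is a
linear algebraic equation with its own set of unknowns. This gives at once all
solutions, all formal solutions and the Legendre forms, in finite and infinite
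order. Part 4) then follows from the chain rule, and a dimension count extends
it to singular Lagrangians. This extension is mentioned in \cite{v10} as
holding in most cases, and is checked there on an example.

The ingredients are classical. Passing to adjoints is a standard device in the
theory of the $\mathscr{C}$-spectral sequence \cite{v84,kv98}; we apply it
directly to the field equations. Lemma \ref{LemLeg} is a global form of the
formula that recovers the velocities from the Hamiltonian and the primary
constraints in singular mechanics \cite{bgpr86,gr00}. For hyperregular field
theories its chain rule step appears in \cite{vHJ}. Our proofs of Theorem
\ref{ThmNat}(b) and Theorem \ref{ThmHam} are condensed versions of those in
\cite{v10}. No result of these papers is assumed.

There are six sections. Section \ref{SecNot} fixes the language. Parts 1), 2),
3) and 4) are Theorems \ref{ThmELH}, \ref{ThmNat}, \ref{ThmHam} and
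\ref{ThmMain}, proved in Sections \ref{SecLH}, \ref{SecNat}, \ref{SecHam} and
\ref{SecLeg} respectively. Section \ref{SecKdV} carries out the method for the
Korteweg-de Vries action.

\section{Notations, Conventions and Adjoint Operators}\label{SecNot}

Let $\pi:E\longrightarrow M$ be a fiber bundle, $n=\dim M$, and let
$\pi_k:J^k\longrightarrow M$, $k\leq\infty$, be its jet bundles. A
\emph{chart} is a system of adapted coordinates $x^i,u^\alpha$ on an open
subset of $E$. It induces coordinates on everything lying over that subset,
for instance $u^\alpha_I$ on $J^k$. Multiindexes $I,K$ are unordered,
$\mathsf{O}$ is the empty one, and $Ii$ is $I$ with the index $i$ appended.
Repeated (multi)indexes are summed, and $\sum_{Ii=K}$ runs over the pairs
$(I,i)$ with $Ii=K$. We call $(I,i)$ \emph{principal} if no entry of $I$
exceeds $i$. Thus \emph{every $K\neq\mathsf{O}$ equals $Ii$ for exactly one
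principal pair}.

We write $\partial_i,\partial_I$ for derivatives on $M$ and $D_i,D_I$ for
total derivatives. Wedge signs are omitted, $d^nx:=dx^1\cdots dx^n$ and
$d^{n-1}x_i:=i_{\partial_i}d^nx$. For a fibered manifold
$N\longrightarrow M$, $VN$ is the vertical bundle and $d^V\!f:=df|_{VN}$. A
\emph{PD-Hamiltonian system} on $N$ is a closed $(n+1)$-form $\omega$ that
vanishes whenever three arguments are vertical. Its \emph{PD-Hamilton
equations}, for a section $\sigma$, are $\sigma^*(i_X\omega)=0$ for all
vertical vector fields $X$.

On $J^\infty$ one has $d=\overline{d}+d^V$, and $d^V\!u^\alpha_I$ is
identified with the Cartan form
$\theta^\alpha_I:=du^\alpha_I-u^\alpha_{Ij}dx^j$. For a Lagrangian density
$\mathscr{L}=L\,d^nx$ put
\[
L^K_\alpha:=\frac{\partial L}{\partial u^\alpha_K},\qquad
\frac{\delta L}{\delta u^\alpha}:=(-1)^{|K|}D_KL^K_\alpha,\qquad
\boldsymbol{E}(\mathscr{L}):=\frac{\delta L}{\delta u^\alpha}\,\theta^\alpha d^nx .
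\]
The EL equations are $\delta L/\delta u^\alpha=0$. A \emph{Legendre form} is a
form $\vartheta=\vartheta^{I.i}_\alpha\theta^\alpha_Id^{n-1}x_i$, on an open
subset of $J^\infty$, such that
$\boldsymbol{E}(\mathscr{L})-d^V\!\mathscr{L}=\overline{d}\vartheta$, that is,
\begin{equation}\label{EqLegForm}
D_i\vartheta^{K.i}_\alpha+\sum_{Ii=K}\vartheta^{I.i}_\alpha
=L^K_\alpha-\delta^K_{\mathsf{O}}\frac{\delta L}{\delta u^\alpha}
\qquad\text{for all }K .
\end{equation}
It has \emph{order} $\leq l$ if $\vartheta^{I.i}_\alpha=0$ for $|I|>l$. We do
not presuppose that Legendre forms exist.

A PDE is identified with its infinite prolongation $\mathscr{E}$. This is the
set of its \emph{formal solutions}: the formal power series, centered at
points of $M$, that satisfy it. A \emph{morphism} of PDEs is a smooth map
preserving the Cartan distributions, and a \emph{covering} is a surjective,
submersive morphism. As in \cite{v10}, $\mathscr{E}_{EL}\subset J^\infty$ is
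understood to be a submanifold, so that ``submersive'' has a meaning.

A differential operator acts on smooth and on formal sections by the same
formula, and its action on formal sections is smooth and preserves the Cartan
distributions. Hence \emph{two differential operators that induce mutually
inverse bijections between the formal solutions of two PDEs define an
isomorphism of these PDEs}. Our computations use only sums, products,
derivatives and substitution into smooth functions. They therefore apply to
smooth and formal sections alike, and we do them once for both.

Finally, the \emph{adjoint} of a scalar operator $A=a^I\partial_I$ is
$A^*:=(-1)^{|I|}\partial_I\circ a^I$. It has the same order as $A$, and
\[
A^{**}=A,\qquad (A\circ B)^*=B^*\circ A^* .
\]
For smooth coefficients these rules follow from
$\int(Af)g\,d^nx=\int f(A^*g)\,d^nx$, with $f,g$ compactly supported. They
pass to formal coefficients by taking Taylor series.

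\section{Lagrangian-Hamiltonian Formalism}\label{SecLH}

Fix $0\leq l\leq\infty$ and a Lagrangian density $\mathscr{L}$ of finite order
$\leq l+1$. For $l<\infty$ put
\[
Y:=J^\dag\pi_l=V^*J^l\otimes\Lambda^{n-1}T^*M,\qquad W:=J^{l+1}\times_{J^l}Y .
\]
The coordinates on $Y$ are $x^i,u^\alpha_I$ and the momenta $p^{I.i}_\alpha$,
$|I|\leq l$. Momenta with $|I|>l$ are read as zero. For $l=\infty$, $W$ is the
direct limit $J^\dag$ of the spaces $J^\infty\times_{J^k}J^\dag\pi_k$, so a
section of $W$ has, locally, finitely many non-zero momenta.

In both cases, a point of $W$ is a jet together with a form
$p^{I.i}_\alpha\theta^\alpha_Id^{n-1}x_i$ at that jet. In particular, a
Legendre form of order $\leq l$ is a map from its domain to $W$. Adding
$\mathscr{L}$ to the tautological form of $W$ gives the global form
\begin{equation}\label{EqTheta}
\Theta_{\mathscr{L}}:=p^{I.i}_\alpha\theta^\alpha_Id^{n-1}x_i+\mathscr{L}
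=p^{I.i}_\alpha du^\alpha_Id^{n-1}x_i-h\,d^nx,
\qquad h:=p^{I.i}_\alpha u^\alpha_{Ii}-L .
\end{equation}
The \emph{ELH equations} $\mathscr{E}_{ELH}$ are the PD-Hamilton equations of
$\omega_{\mathscr{L}}:=d\Theta_{\mathscr{L}}$. For a section $\sigma$ and a
vertical field $X$, formula (\ref{EqTheta}) gives
\begin{equation}\label{Eqb}
\sigma^*(i_X\omega_{\mathscr{L}})=\langle b_\sigma-d^V\!h,X\rangle\,d^nx,\qquad
b_\sigma:=(\partial_iu^\alpha_I)\,d^V\!p^{I.i}_\alpha
-(\partial_ip^{I.i}_\alpha)\,d^V\!u^\alpha_I ,
\end{equation}
where the sums run over $|I|\leq l$. So the ELH equations are
$b_\sigma=d^V\!h$, or
\begin{align}
\partial_iu^\alpha_I&=u^\alpha_{Ii}, && |I|\leq l,\label{EqHol}\\
\partial_ip^{K.i}_\alpha+\sum_{Ii=K}p^{I.i}_\alpha&=L^K_\alpha,
&& |K|\leq l+1.\label{EqMom}
\end{align}
Equations (\ref{EqHol}) say that $\sigma$ lies over $j_{l+1}s$ for a section
$s$ of $\pi$. We then write $\sigma=(s,p)$.

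Work in a chart, let $s$ be any section of $\pi$, and evaluate all functions
of jets along $s$. Given momenta $p$, introduce the operators
\[
P^i_\alpha:=p^{I.i}_\alpha\partial_I,\qquad
\Lambda_\alpha:=L^K_\alpha\partial_K ,
\]
and name the coefficients of their adjoints by
\[
R^i_\alpha:=-(P^i_\alpha)^*=:r^{I.i}_\alpha\partial_I,\qquad
\Lambda_\alpha^*=:e^K_\alpha\partial_K .
\]
Since $P^i_\alpha=-(R^i_\alpha)^*$, the substitution $p\longmapsto r$ is a
linear differential operator that is its own inverse. The $e^K_\alpha$ are
differential operators in $s$, and
$e^{\mathsf{O}}_\alpha=\Lambda^*_\alpha(1)=\delta L/\delta u^\alpha$.

\begin{lem}\label{LemAdj}
For any functions $\varepsilon_\alpha$ of $x$, the equations
\begin{equation}\label{EqEps}
\partial_ip^{K.i}_\alpha+\sum_{Ii=K}p^{I.i}_\alpha
=L^K_\alpha-\delta^K_{\mathsf{O}}\,\varepsilon_\alpha,\qquad |K|\leq l+1,
\end{equation}
hold iff $\varepsilon_\alpha=\delta L/\delta u^\alpha$ and
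\begin{equation}\label{EqAlg}
\sum_{Ii=K}r^{I.i}_\alpha=e^K_\alpha,\qquad 1\leq|K|\leq l+1 .
\end{equation}
\end{lem}

\begin{pf}
By the Leibniz rule, (\ref{EqEps}) is the operator identity
$\partial_i\circ P^i_\alpha=\Lambda_\alpha-\varepsilon_\alpha$. Its adjoint is
$R^i_\alpha\circ\partial_i=\Lambda^*_\alpha-\varepsilon_\alpha$, that is,
$r^{I.i}_\alpha\partial_{Ii}=e^K_\alpha\partial_K-\varepsilon_\alpha$. Compare
coefficients.
\end{pf}

Each unknown $r^{I.i}_\alpha$ occurs in exactly one of Equations
(\ref{EqAlg}), and each equation contains exactly one unknown with $(I,i)$
principal. So the non-principal unknowns, which we denote collectively by $z$,
can be prescribed at will, and they determine the principal ones. Denote the
resulting momenta by
\[
p=\Pi[s,z].
\]
Then $\Pi$ is a differential operator in $(s,z)$, and $z$ is recovered from
$p$ by a differential operator. For $l=\infty$, $z$ ranges over families with
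finitely many non-zero members. Both operators then respect the direct limit,
because adjoints preserve orders.

\begin{thm}\label{ThmELH}
Let $0\leq l\leq\infty$.
\begin{enumerate}
\item[(a)] Over a chart, $(s,z)\longmapsto(s,\Pi[s,z])$ is an isomorphism onto
$\mathscr{E}_{ELH}$ from the PDE that imposes the EL equations on $s$ and
nothing on $z$. In particular, the projection $W\longrightarrow E$ induces a
covering $\mathscr{E}_{ELH}\longrightarrow\mathscr{E}_{EL}$.
\item[(b)] A section of $W$ solves the ELH equations iff it is locally of the
form $\vartheta\circ j_\infty s$, with $s$ a solution of the EL equations and
$\vartheta$ a Legendre form of order $\leq l$.
\end{enumerate}
\end{thm}

\begin{pf}
(a) By Lemma \ref{LemAdj} with $\varepsilon=0$, the pair $(s,p)$ solves
(\ref{EqMom}) iff $s$ solves the EL equations and $p=\Pi[s,z]$ for a unique
$z$. This holds for smooth and for formal sections, and both directions are
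given by differential operators, so we have an isomorphism. It turns the map
$\mathscr{E}_{ELH}\longrightarrow\mathscr{E}_{EL}$, over the chart, into the
projection of a product which forgets the jet of $z$. This is surjective and
submersive.

(b) Fix smooth functions $z$ of $x$. Since $\Pi$ is a differential operator,
there is a form $\vartheta_z$ of order $\leq l$ with components
$\Pi[s,z]$ along $j_\infty s$, for every $s$. By Lemma \ref{LemAdj} with
$\varepsilon=\delta L/\delta u$, it satisfies (\ref{EqLegForm}) along every
$j_\infty s$, so it is a Legendre form. As we saw in (a), every solution is
locally some $\vartheta_z\circ j_\infty s$, with $s$ a solution of the EL
equations. Conversely, along such an $s$, Equation (\ref{EqLegForm}) becomes
(\ref{EqMom}).
\end{pf}

\section{Change of the Lagrangian Density}\label{SecNat}

The forms $\vartheta_z$ also allow us to compare the ELH equations of
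equivalent Lagrangians.

\begin{thm}\label{ThmNat}
Let $\mathscr{L},\mathscr{L}'$ be Lagrangian densities of order $\leq l+1$.
\begin{enumerate}
\item[(a)] If $\boldsymbol{E}(\mathscr{L})=\boldsymbol{E}(\mathscr{L}')$,
their ELH equations are isomorphic over $\mathscr{E}_{EL}$.
\item[(b)] If $l=\infty$ and $\mathscr{L}'=\mathscr{L}+\overline{d}\varrho$,
with $\varrho$ a horizontal $(n-1)$-form, the translation $\Psi$ of the fibers
of $J^\dag\longrightarrow J^\infty$ by $-d^V\!\varrho$ satisfies
$\Psi^*\omega_{\mathscr{L}}=\omega_{\mathscr{L}'}$.
\end{enumerate}
\end{thm}

\begin{pf}
(a) Put $\mathscr{N}:=\mathscr{L}'-\mathscr{L}$, and take a partition of unity
$\{\chi_a\}$ on $E$ subordinate to charts. The Legendre form $\vartheta_0$ of
$\chi_a\mathscr{N}$, obtained with $z=0$, vanishes outside the preimage of
$\operatorname{supp}\chi_a$, so it extends by zero. Equation (\ref{EqLegForm})
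is linear in the pair $(\mathscr{L},\vartheta)$. Hence the sum of these forms
is a global Legendre form $\vartheta$ for $\mathscr{N}$, of order $\leq l$.
Since $\boldsymbol{E}(\mathscr{N})=0$, Equation (\ref{EqLegForm}) shows that
$(s,p)$ solves (\ref{EqMom}) for $\mathscr{L}$ iff
$(s,p+\vartheta\circ j_\infty s)$ solves it for $\mathscr{L}'$.

(b) By (\ref{EqTheta}),
$\Psi^*\Theta_{\mathscr{L}}=\Theta_{\mathscr{L}}-d^V\!\varrho
=\Theta_{\mathscr{L}'}-d\varrho$. Apply $d$.
\end{pf}

A $\overline{d}$-closed $\vartheta$ is a Legendre form for $\mathscr{N}=0$. So
the last step of (a) also shows that translation by such a form, of order
$\leq l$, is a symmetry of the ELH equations.

\section{Hamiltonian Formalism}\label{SecHam}

From now on $l<\infty$. In a chart, write the points of $W$ as $(y,v)$, where
$y\in Y$ and $v=(u^\alpha_K)_{|K|=l+1}$. The ELH equations that contain no
derivatives are
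\begin{equation}\label{EqP}
\frac{\partial h}{\partial v}=0,\qquad\text{i.e.,}\qquad
\sum_{Ii=K}p^{I.i}_\alpha=L^K_\alpha,\quad|K|=l+1 .
\end{equation}
The others can be solved for first derivatives at any point. So (\ref{EqP})
defines, independently of the chart, the set $\mathscr{P}\subset W$ of points
at which some $1$-jet satisfies the ELH equations. Solving (\ref{EqP}) for the
principal momenta shows that these equations are independent, and that
$\mathscr{P}$ is a closed submanifold with $\dim\mathscr{P}=\dim Y$.

Let $\mathscr{P}_0$ be the image of $\mathscr{P}$ in $Y$, and
$q:\mathscr{P}\longrightarrow\mathscr{P}_0$ the projection. The following is
the standing hypothesis under which \cite{v10} defines the HDW equations.

\begin{assum}\label{Ass}
$\mathscr{P}_0$ is a submanifold and a subbundle of $Y\longrightarrow M$, and
$q$ is a submersion with connected fibers.
\end{assum}

\begin{thm}\label{ThmHam}
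Under Assumption \ref{Ass}, exactly one PD-Hamiltonian system $\omega_0$ on
$\mathscr{P}_0$ satisfies
$q^*\omega_0=\omega_{\mathscr{L}}|_{\mathscr{P}}$.
\end{thm}

\begin{pf}
Along a fiber of $q$ only $v$ varies, and $\partial h/\partial v=0$ there. So
$h$ is constant on the fibers, and $h|_{\mathscr{P}}=H\circ q$ for a smooth
function $H$. By (\ref{EqTheta}), over a chart,
$\Theta_{\mathscr{L}}|_{\mathscr{P}}$ is the pull-back of the form
\[
\Theta_0:=p^{I.i}_\alpha du^\alpha_Id^{n-1}x_i-H\,d^nx
\]
on $\mathscr{P}_0$. As $q$ is a surjective submersion, $q^*$ is injective.
Hence the forms $\Theta_0$ agree on overlaps, and $\omega_0:=d\Theta_0$ is the
only solution.
\end{pf}

The \emph{HDW equations} $\mathscr{E}_H$ are the PD-Hamilton equations of
$\omega_0$. For a section $\gamma$ of $\mathscr{P}_0$, the expression
$b_\gamma$ in (\ref{Eqb}) is a section of $V^*Y$ lying over $\gamma$. The
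computation (\ref{Eqb}), applied to $\Theta_0$, shows that
\begin{equation}\label{EqHDW}
\gamma\text{ solves the HDW equations}\iff
b_\gamma\text{ is a section of }\mathscr{A},
\end{equation}
where, over the chart,
\[
\mathscr{A}:=\{b\in V^*Y|_{\mathscr{P}_0}\ :\ b|_{V\mathscr{P}_0}=d^V\!H\}.
\]
This is an affine bundle over $\mathscr{P}_0$ of rank
$\dim Y-\dim\mathscr{P}_0$, cut out in $V^*Y|_{\mathscr{P}_0}$ by independent
affine equations. Thus $\dim\mathscr{A}=\dim Y=\dim\mathscr{P}$.

The density $\mathscr{L}$ is \emph{regular} if $\mathscr{P}\longrightarrow Y$
has maximal rank or, equivalently, if $\partial^2L/\partial v\,\partial v$ is
invertible everywhere. In that case $\mathscr{P}_0$ is open in $Y$, $q$ is a
diffeomorphism by Assumption \ref{Ass}, and $\mathscr{A}$ is the graph of
$d^V\!H$. Then (\ref{EqHDW}) is de Donder's system
\[
\partial_iu^\alpha_I=\frac{\partial H}{\partial p^{I.i}_\alpha},\qquad
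\partial_ip^{I.i}_\alpha=-\frac{\partial H}{\partial u^\alpha_I}.
\]

\section{The Legendre Transform}\label{SecLeg}

We keep Assumption \ref{Ass}. Over a chart, define
$\phi:W\longrightarrow V^*Y$ by letting $\phi(y,v)$ be the vertical
differential at $y$ of the function $h(\cdot,v)$. Split the equation
$b_\sigma=d^V\!h$ into its components along $v$ and along $y$. This gives
\begin{equation}\label{EqELH2}
\sigma\text{ solves the ELH equations}\iff
\sigma\text{ is a section of }\mathscr{P}\text{ and }
\phi\circ\sigma=b_{q\circ\sigma}.
\end{equation}
Both (\ref{EqHDW}) and (\ref{EqELH2}) hold for formal sections too, because
$\mathscr{A}$ and $\mathscr{P}$ are defined by independent equations.

\begin{lem}\label{LemLeg}
$\phi$ restricts to a diffeomorphism
$\mathscr{P}\longrightarrow\mathscr{A}$ over $\mathscr{P}_0$.
\end{lem}

\begin{pf}
Differentiate $h|_{\mathscr{P}}=H\circ q$ along $X\in V_w\mathscr{P}$. Since
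$\partial h/\partial v=0$ at $w$, we get
$\langle\phi(w),dq(X)\rangle=\langle d^V\!H,dq(X)\rangle$. The vectors $dq(X)$
fill $V_{q(w)}\mathscr{P}_0$, so $\phi(\mathscr{P})\subset\mathscr{A}$. If
$\mathscr{L}$ is regular we are done, because $\mathscr{P}$ and $\mathscr{A}$
both project diffeomorphically onto $\mathscr{P}_0$.

In general, $\partial h/\partial p^{I.i}_\alpha=u^\alpha_{Ii}$, so the
coordinates $v$ are among the components of $\phi(y,v)$. Hence $\phi$ has a
smooth left inverse $V^*Y\longrightarrow W$, and is a closed embedding of $W$
and of $\mathscr{P}$. As $\dim\mathscr{P}=\dim\mathscr{A}$, the set
$\phi(\mathscr{P})$ is both open and closed in $\mathscr{A}$. It meets every
fiber of $\mathscr{A}\longrightarrow\mathscr{P}_0$, and these fibers are
connected. So $\phi(\mathscr{P})=\mathscr{A}$.
\end{pf}

\begin{thm}\label{ThmMain}
Under Assumption \ref{Ass}, $q$ induces an isomorphism
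$\mathscr{E}_{ELH}\longrightarrow\mathscr{E}_H$, and the projection
$\mathscr{P}_0\longrightarrow E$ induces a covering
$\mathscr{E}_H\longrightarrow\mathscr{E}_{EL}$. This holds, in particular,
when $\mathscr{L}$ is regular.
\end{thm}

\begin{pf}
The map $\sigma\longmapsto q\circ\sigma$ is globally defined, so we may invert
it over a chart. By (\ref{EqHDW}), (\ref{EqELH2}) and Lemma \ref{LemLeg}, it
is a bijection from the solutions of the ELH equations, smooth or formal, onto
those of the HDW equations, with inverse
$\gamma\longmapsto\phi^{-1}\circ b_\gamma$. This inverse is a differential
operator: it completes $\gamma$ by $u^\alpha_{Ii}:=\partial_iu^\alpha_I$, for
$(I,i)$ principal and $|I|=l$. Now apply Theorem \ref{ThmELH}(a).
\end{pf}

By Theorem \ref{ThmNat}(a), it follows that two densities of order $\leq l+1$
with the same Euler-Lagrange form, both satisfying Assumption \ref{Ass}, have
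isomorphic HDW equations.

\begin{rem}\upshape
In \cite{v10} the \emph{Legendre transform} is the diagram
\[
\mathscr{E}_{EL}\longleftarrow\mathscr{E}_{ELH}\subset
\mathscr{E}_H^{\mathscr{P}}\longrightarrow\mathscr{E}_H ,
\]
where $\mathscr{E}_H^{\mathscr{P}}$ denotes the PD-Hamilton equations of
$\omega_{\mathscr{L}}|_{\mathscr{P}}=q^*\omega_0$. As $q$ is a surjective
submersion, a section of $\mathscr{P}$ solves them iff its projection solves
the HDW equations. So $\mathscr{E}_H^{\mathscr{P}}$ is the preimage of
$\mathscr{E}_H$ under $j_\infty q$, and it covers $\mathscr{E}_H$. By Theorem
\ref{ThmMain}, it contains $\mathscr{E}_{ELH}$ as the image of a section of
this covering. For regular $\mathscr{L}$, $q$ is a diffeomorphism and
$\mathscr{E}_{ELH}=\mathscr{E}_H^{\mathscr{P}}$.
\end{rem}

\begin{rem}\upshape
As in \cite{v10}, $\mathscr{L}$ is defined on all of $J^{l+1}$. The second
paragraph of the proof of Lemma \ref{LemLeg} uses this. That paragraph is not
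needed for regular densities, so for them Theorem \ref{ThmMain} also holds on
open subsets of $J^{l+1}$.
\end{rem}

\section{An Example: The Korteweg-de Vries Action}\label{SecKdV}

We return to the example of \cite{v10}. Take $(x^1,x^2)=(t,x)$, $l=1$ and
$L=u_x^3-\frac12u_xu_t+\frac12u_{xx}^2$. Then
\begin{align*}
\Lambda&=-\tfrac12u_x\partial_t+(3u_x^2-\tfrac12u_t)\partial_x
+u_{xx}\partial_x^2,\\
\Lambda^*&=(u_{tx}-6u_xu_{xx}+u_{xxxx})+\tfrac12u_x\partial_t
+(\tfrac12u_t-3u_x^2+2u_{xxx})\partial_x+u_{xx}\partial_x^2 .
\end{align*}
The constant term of $\Lambda^*$ gives the potential Korteweg-de Vries
equation. The only non-principal unknown is $z=r^{x.t}$, and (\ref{EqAlg})
gives
\[
R^t=\tfrac12u_x+z\,\partial_x,\qquad
R^x=(\tfrac12u_t-3u_x^2+2u_{xxx})-z\,\partial_t+u_{xx}\partial_x .
\]
From $P^i=-(R^i)^*$ we read off the momenta:
\begin{gather*}
p^{.t}=z_x-\tfrac12u_x,\qquad p^{.x}=3u_x^2-\tfrac12u_t-u_{xxx}-z_t,\\
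p^{t.t}=0,\qquad p^{x.t}=-p^{t.x}=z,\qquad p^{x.x}=u_{xx}.
\end{gather*}
This density is singular, but it satisfies Assumption \ref{Ass}. Indeed,
$\mathscr{P}_0$ is given by $p^{t.t}=p^{t.x}+p^{x.t}=0$, and the fibers of $q$
are planes with coordinates $u_{tt},u_{tx}$. By Theorem \ref{ThmMain}, the
formulas above give all solutions of the HDW equations, with $u$ a solution of
the potential equation and $z$ an arbitrary function.

\section*{Conclusions}

After taking adjoints, the ELH equations of a field theory of any order split
locally into the EL equations and a list of free functions. This accounts for
the covering property and for the description of solutions by Legendre forms,
and it leads to the independence of the Lagrangian density. The HDW equations
are the ELH equations with the top order jet coordinates eliminated. Under
Assumption \ref{Ass} this elimination is always reversible, so the HDW
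equations cover the EL equations whether or not the Lagrangian is regular.

\end{document}
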